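\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Iterated satellite knots with general patterns]{Infinite-rank summands from iterated satellite knots with general patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every pattern of winding number at least two in absolute value, we find a topologically slice knot whose iterated satellites are a basis of a summand of the smooth knot concordance group. We do the same for a class of winding-number-one patterns containing the Mazur pattern, and we prove linear independence for a class of winding-number-zero patterns containing the Whitehead pattern. For all of these patterns, this confirms an expectation of Chen.
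\end{abstract}
\maketitle

\section{Introduction}
Let $\C$ denote the \emph{smooth knot concordance group}. Its elements are oriented knots in $S^3$ up to smooth concordance, addition is connected sum, and the inverse $-K$ of $K$ is its reversed mirror image. A knot is \emph{slice} if it is zero in $\C$, and \emph{topologically slice} if it bounds a locally flat disk in $B^4$. We write $O$ for the unknot and $D$ for the positive untwisted Whitehead double of the right-hand trefoil $T_{2,3}$. The knot $D$ is topologically slice by Freedman's theorem.

A \emph{pattern} is an oriented knot $P\subset S^1\times D^2$, and its homology class $w\in\Z$ is its \emph{winding number}. Tying the solid torus into a knot $K$ with the Seifert framing produces the \emph{satellite knot} $P(K)$, and this gives a map $P\colon\C\to\C$. Feller-Park-Ray asked the following question for the Mazur pattern \cite[Question 1.7]{FPR}. Chen answered it for that pattern and suggested that iterated satellite knots should be independent in general \cite{Chen20}.

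\begin{que}\label{Q}
For which patterns $P$ is there a topologically slice knot $K$ such that the knots $P^n(K)$ are linearly independent in $\C$? When are they a basis of a summand?
\end{que}

Previous answers concern particular patterns. Besides the Mazur pattern, summands were known for $(p,1)$-cables \cite{Chen21,HW}. For slice patterns with $w\geq2$, Chen showed in his thesis that infinitely many of the iterates of a suitable topologically slice knot are independent (see \cite[Section 1]{Chen20}). For a class of patterns with $w=1$, Ray showed that the iterates are distinct \cite{Ray}. For Whitehead doubling, Park proved the independence of the first two iterates of certain torus knots \cite{Park}. Much more is known if the number of iterations is fixed and the companion varies \cite{HP,DISST,CK}.

Our main theorem answers Question \ref{Q} completely when $|w|\geq 2$. When $|w|\leq1$ some hypothesis is needed, as one sees from the core of the solid torus and from patterns inside a ball. Call a pattern with $|w|=1$ \emph{sharp} if $P(O)$ is slice and there is $u\geq1$ such that $u$ crossing changes in the solid torus turn $P$ into the core and
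\[
\tau(P^n(T_{3,4}))=3+un\quad\text{for all }n\geq 0 .
\]
Thus the Ozsv\'ath-Szab\'o invariant $\tau$ grows as fast as the crossing changes permit. This can be checked on a Legendrian diagram of $P$, and the Mazur pattern is sharp; see Section \ref{S:leg}.

\begin{thm}\label{main}
Let $P$ be a pattern with winding number $w$.
\begin{itemize}
\item[(1)] If $|w|\geq2$, there are topologically slice knots $J_1,J_2,\ldots$ such that the knots $P^n(J_i)$, for $n\geq0$ and $i\geq1$, together form a basis of a summand of $\C$.
\item[(2)] If $|w|=1$ and $P$ is sharp, then $\{P^n(Q)\}_{n=0}^\infty$ is a basis of a summand of $\C$, where $Q$ is the topologically slice knot $D_{2,3}\#-T_{2,3}\#D$.
\item[(3)] If $w=0$, the knot $P(O)$ is trivial, and $P$ has a Legendrian diagram with $\tb\geq0$, then $\{P^n(D)\}_{n=0}^\infty$ is linearly independent in $\C$.
\end{itemize}
\end{thm}

Here $K_{p,q}$ is the $(p,q)$-cable of $K$, where $p$ is the winding number. We also treat general companions. Let $\tilde s$ be the instanton analogue of $\tau$ defined in \cite{DISST}.

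\begin{thm}\label{general}
Let $P$ be a pattern with winding number $w$, let $K$ be a knot, and put $K_n=P^n(K)$.
\begin{itemize}
\item[(1)] If $|w|\geq2$ and $\tau(K_n)$ is unbounded, then $\{K_n\}_{n\geq n_0}$ is linearly independent for some $n_0$.
\item[(2)] If $|w|=1$, the knot $P(O)$ is slice, and $\tau(K_n)$ is unbounded, then the $K_n$ generate a subgroup of infinite rank.
\item[(3)] If $w=0$, the knot $P(O)$ is trivial, and $K$ can be made slice by switching positive crossings, then those $K_n$ with $\tilde s(K_n)>0$ are linearly independent.
\end{itemize}
\end{thm}

Chen's proof determines the local equivalence class of each iterated Mazur satellite. We do not determine the knot Floer complex of any iterate. For $w\neq0$ we use the invariant $\Up$ of Ozsv\'ath-Stipsicz-Szab\'o \cite{OSS}. A satellite lies at bounded distance from a cable \cite{CH}, so its $\Up$ is known approximately \cite{Chen21,FPR}. An approximation alone does not control the singularities of $\Up$, which are what detect summands. Our main observation is that the long torsion summands of $HFK^-$ bound the number of lines in the graph of $\Up$ near zero, and that a satellite operation cannot increase the number of long summands once lengths are rescaled by $|w|$. When there is only one long summand, the approximation determines the relevant integer exactly. Earlier work on the \emph{longest} torsion summand includes \cite{AE} for crossing changes, \cite{HKP} for cables, and \cite{AL} for its relation to the complexes defining $\Up$.

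For $w=0$ we use the instanton invariant $r_0$ of Nozaki-Sato-Taniguchi \cite{NST}. The infimum of $r_0$ over all positive $1/N$-surgeries on a knot behaves like a valuation on $\C$, and we show that the satellite operation strictly increases it whenever it is finite.

Question \ref{Q} remains partly open when $|w|\leq1$. For patterns with $|w|=1$ that are not sharp we obtain only Theorem \ref{general}(2). For $w=0$ we do not obtain a summand, even for the Whitehead pattern.

\medskip
\noindent\textbf{Organization.} Section \ref{S:pre} collects the results we use. Section \ref{S:main} proves parts (1) and (2) of Theorem \ref{main}, with two lemmas postponed to Section \ref{S:lemmas}. Section \ref{S:general} proves parts (1) and (2) of Theorem \ref{general}. Section \ref{S:zero} proves part (3) of both theorems.

\section{Preliminary}\label{S:pre}

\subsection{The knot Floer complex and its torsion lengths}
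Let $\F=\Z/2$. The knot Floer complex $CFK(K)$ is a finitely generated free bigraded complex over $\F[U,V]$, which we take to be reduced. We write $M$ and $A$ for the Maslov and Alexander gradings. The variables $U$ and $V$ have $(M,A)$-degrees $(-2,-1)$ and $(0,1)$. There is a homogeneous \emph{vertically simplified basis} $x_0,y_1,z_1,\ldots,y_k,z_k$, that is, a basis with
\begin{equation}\label{basis}
\partial y_i\equiv V^{\ell_i}z_i,\qquad \partial z_i\equiv\partial x_0\equiv0\pmod U,
\end{equation}
where $\ell_i\geq1$, $M(x_0)=0$ and $A(x_0)=\tau(K)$; see \cite[Chapter 11]{LOT}. Hence
\[
HFK^-(K)=H_*(CFK(K)/U)\cong\F[V]\oplus\bigoplus_i\F[V]/V^{\ell_i}.
\]
We call the $\ell_i$ the \emph{torsion lengths} of $K$. For a real number $L\geq0$ put
\[
N_K(L)=\#\{i\mid \ell_i>L\}.
\]
This function is unchanged by reversing or mirroring $K$.

The complex of a knot with a positive L-space surgery is determined by its Alexander polynomial \cite{OS05}. In particular, if $K$ is an algebraic knot with semigroup $S$, its torsion lengths are the lengths of the maximal strings of consecutive positive integers outside $S$. For example, $T_{3,4}$ has torsion lengths $2$ and $1$.

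\subsection{The invariant $\Up$ and the homomorphisms $\psi_t$}
Let $R$ be the ring of finite sums of powers $v^\alpha$, with $\alpha\geq0$ real and coefficients in $\F$. For $t\in[0,2]$, substituting $U=v^{2-t}$ and $V=v^t$ in $CFK(K)$ gives a complex $C_t(K)$ over $R$. It is graded by $M-tA$, with $v$ in degree $-1$. Then $\Up_K(t)$ is the largest degree of a homogeneous non-torsion class in $H_*(C_t(K))$ \cite{OSS,Zem}.

The function $\Up_K$ is continuous and piecewise linear, does not depend on the orientation of $K$, and is additive on $\C$. It equals $-\tau(K)t$ near $0$ and satisfies $\Up_K(2-t)=\Up_K(t)$ \cite{OSS}. Its slopes are bounded in absolute value by the Seifert genus $g(K)$ \cite{Liv}. We need four further facts.

\begin{prop}\label{facts}\leavevmode
\begin{itemize}
\item[(1)] If $K_-$ is obtained from $K_+$ by switching a positive crossing, then $\Up_{K_+}(t)\leq\Up_{K_-}(t)\leq\Up_{K_+}(t)+t$ \cite{OSS}. There are $\F[V]$-module maps in both directions between $HFK^-(K_+)$ and $HFK^-(K_-)$ whose two composites are multiplication by $V$ \cite[Proposition 6.1.1]{grid}.
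\item[(2)] For $w\geq1$ and $0\leq t\leq 2/w$, we have $|\Up_{K_{w,1}}(t)-\Up_K(wt)|\leq(w-1)t$ \cite{Chen21}.
\item[(3)] If $K$ is algebraic, with genus $g$ and semigroup $S$, then \cite{BL}
\[
\Up_K(t)=-gt+\max_{0\leq m\leq 2g}\bigl(mt-2\,\#(S\cap[0,m))\bigr).
\]
\item[(4)] Knots that are $\nu^+$-equivalent have the same $\Up$. This equivalence relation is preserved by connected sums and by satellite operations with $w\neq0$ \cite{KP}. Knots with homotopy equivalent complexes are $\nu^+$-equivalent, and $D$ is $\nu^+$-equivalent to $T_{2,3}$ \cite{HKL}.
\end{itemize}
\end{prop}

Recall that $-2V_0(K)$ is the largest Maslov grading of a non-torsion homogeneous class of Alexander grading zero in $H_*(CFK(K))$. Such a class stays non-torsion in $H_*(C_t(K))$, so $\Up_K\geq-2V_0(K)$. If $|w|=1$ and $P(O)$ is slice, the zero-surgeries on $K$ and $P(K)$ are homology cobordant \cite{CFHH}. Since $d_{1/2}(S^3_0(K))=\frac12-2V_0(K)$ \cite{OS03,NW}, such a pattern preserves $V_0(K)$ and $V_0(-K)$. It therefore satisfies
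\begin{equation}\label{bounded}
-2V_0(K)\leq\Up_{P^n(K)}(t)\leq2V_0(-K)\quad\text{for all $n$ and $t$.}
\end{equation}

For $0<t<2$, let $I_K(t)=\Up_K(t)-t\,\Up'_K(t^+)$. This is the intercept of the linear piece of $\Up_K$ immediately to the right of $t$, and it is an even integer. The homomorphism
\[
\psi_t\colon\C\to\Z,\qquad\psi_t(K)=\tfrac t2\bigl(\Up'_K(t^+)-\Up'_K(t^-)\bigr)
\]
of \cite{OSS} is half the drop in the intercept at $t$. We say that $K$ has a \emph{simple first singularity at $t$} if $\Up_K$ is linear on $[0,t]$ and $\psi_t(K)=1$. The following criterion goes back to \cite{OSS}.

\begin{lem}\label{criterion}
Suppose $t_1>t_2>\cdots$ tends to $0$ and $K_i$ has a simple first singularity at $t_i$. Then the $K_i$ form a basis of a summand of $\C$.
\end{lem}
\begin{proof}
Each $\Up_K$ has finitely many singularities, so the $\psi_{t_j}$ define a homomorphism $\C\to\bigoplus_j\Z$. We have $\psi_{t_i}(K_i)=1$, and $\psi_{t_j}(K_i)=0$ for $j>i$. Hence the $K_i$ map to a basis.
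\end{proof}

\subsection{The instanton invariants $r_0$ and $\tilde s$}
For oriented homology spheres, write $Y\to Y'$ if there is a smooth negative definite cobordism $W$ with $\partial W=-Y\sqcup Y'$ and $H_1(W;\Z)=0$.

\begin{thm}[Theorem 1.1 and Corollary 1.3 of \cite{NST}]\label{r0}
There is a homology cobordism invariant $r_0(Y)\in(0,\infty]$, with $r_0(S^3)=\infty$, satisfying the following.
\begin{itemize}
\item[(1)] If $Y\to Y'$, then $r_0(Y)\leq r_0(Y')$. The inequality is strict if the cobordism is simply connected and $r_0(Y')<\infty$.
\item[(2)] $r_0(Y\#Y')\geq\min\{r_0(Y),r_0(Y')\}$.
\item[(3)] If the Fr\o yshov invariant $h(Y)$ is negative, then $r_0(Y)<\infty$.
\end{itemize}
\end{thm}

\begin{thm}[Theorems 1.1 and 1.5 of \cite{DISST}]\label{stilde}
There is a homomorphism $\tilde s\colon\C\to\Z$ which is at most the slice genus and equals it on positive torus knots. If $\tilde s(K)>0$, then $h(S^3_1(K))<0$.
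\end{thm}

\subsection{Legendrian patterns}\label{S:leg}
Both $\tau$ and $\tilde s$ are slice-torus invariants. So for $\phi=\tau$ or $\phi=\tilde s$, every Legendrian representative of $K$ satisfies $\tb+|\rot|\leq2\phi(K)-1$; see \cite{Lew}.

Given Legendrian diagrams of $P$ and of $K$ with $\tb(K)=0$, the Legendrian satellite represents $P(K)$ and has $\tb=\tb(P)$ and $\rot=w\rot(K)+\rot(P)$ \cite{Ng}. If $\tb(P)\geq0$, positive stabilizations bring $\tb$ back to zero without changing $\tb+\rot$, so the construction can be repeated, as in \cite{CFHH,Ray}. This has two consequences.

First, suppose that $w=1$, that $P(O)$ is slice, and that $u\geq1$ crossing changes turn $P$ into the core. If $P$ has a diagram with $\tb\geq0$ and $\tb+\rot=2u$, then $P$ is sharp. Indeed, $T_{3,4}$ has a diagram with $(\tb,\rot)=(0,5)$, so $\tau(P^n(T_{3,4}))\geq3+un$, and the crossing changes give the reverse inequality. The Mazur pattern has $u=1$ and a diagram with $(\tb,\rot)=(2,0)$ \cite{CFHH,Ray}.

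Second, suppose that $w=0$ and $\tb(P)\geq0$. The knot $D$ has a diagram with $\tb=0$, so every $P^n(D)$ has one too. Hence $\tilde s(P^n(D))>0$ for all $n$. The positive Whitehead pattern has a diagram with $\tb=1$.

\section{Proof of Theorem \ref{main} for nonzero winding number}\label{S:main}

In this section and the next, $w$ denotes the absolute value of the winding number. For $p\geq2$ put
\[
Q_p=D_{p,6p+1}\,\#-T_{p,6p+1}.
\]
Like $Q$, this knot is topologically slice because $D$ is. Knots of this kind were used in \cite{Hom,OSS}. We prove the following more precise statement.

\begin{thm}\label{precise}\leavevmode
\begin{itemize}
\item[(1)] If $w\geq2$, there is an integer $c\geq1$, depending only on $P$, such that for all $p\geq100c$ and $n\geq0$ the knot $P^n(Q_p)$ has a simple first singularity at a point $t$ with
\[
w^n(p-c)\leq 1/t\leq w^n(p+c).
\]
\item[(2)] If $P$ is sharp, with $u$ as in the definition, then $P^n(Q)$ has a simple first singularity at $2/(3+un)$ for all $n\geq0$.
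\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Part (2) follows from Theorem \ref{precise}(2) and Lemma \ref{criterion}.

For part (1), consider the image of $\log_w[p-c,p+c]$ in $\mathbb R/\Z$. The length of this arc tends to zero as $p\to\infty$, and every tail of the sequence $\log_wp$ is dense in $\mathbb R/\Z$. So we can choose $100c\leq p_1<p_2<\cdots$ inductively so that the corresponding arcs are disjoint and have total length less than $1$. The intervals $[w^n(p_i-c),w^n(p_i+c)]$ are then pairwise disjoint, and only finitely many of them meet any bounded set. Theorem \ref{precise}(1) and Lemma \ref{criterion} give the result with $J_i=Q_{p_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{precise} modulo two lemmas}
The first lemma limits the shape of $\Up$ near zero.

\begin{lem}\label{lines}
For every knot $K$ and every $L\geq0$, the graph of $\Up_K$ over $[0,2/(L+1)]$ is contained in a union of at most $N_K(L)+1$ lines, one of which is the graph of $-\tau(K)t$.
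\end{lem}

The second controls an arbitrary satellite operation.

\begin{lem}\label{satellite}
For every pattern $P$ with $w\geq1$ there is an integer $c\geq1$ such that, for all knots $K$,
\begin{itemize}
\item[(1)] $N_{P(K)}(wL+c)\leq N_K(L)$ for $L\geq0$;
\item[(2)] $|\Up_{P(K)}(t)-\Up_K(wt)|\leq ct$ for $0\leq t\leq2/w$.
\end{itemize}
Moreover, if $K$ and $K'$ differ by one crossing change, then $N_K(L+1)\leq N_{K'}(L)$.
\end{lem}

Suppose $w\geq2$ and put $K_n=P^n(K)$. Iterating Lemma \ref{satellite} and summing a geometric series gives, for $n\geq m\geq0$,
\begin{gather}
N_{K_n}\bigl(w^{n-m}(L+c)\bigr)\leq N_{K_m}(L),\label{itN}\\
\bigl|\Up_{K_n}(s/w^n)-\Up_{K_m}(s/w^m)\bigr|\leq cs/w^m\qquad(0\leq s\leq2w^m).\label{itU}
\end{gather}

\begin{proof}[Proof of Theorem \ref{precise}(1)]
Take $c$ from Lemma \ref{satellite}. By Proposition \ref{facts}(4), we may replace $Q_p$ by
\[
K=(T_{2,3})_{p,6p+1}\,\#-T_{p,6p+1}.
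\]

\textbf{Step 1.} \emph{$N_K(p-1)=1$, and $\Up_K(t)=|pt-1|-1$ on $[0,2/p]$.}
The knots $(T_{2,3})_{p,6p+1}$ and $T_{p,6p+1}$ are algebraic, with semigroups $S=\langle2p,3p,6p+1\rangle$ and $S'=\langle p,6p+1\rangle$. The least positive element of $S$ is $2p$, and $S$ contains all larger multiples of $p$. So the cable has one torsion length equal to $2p-1$, and all its others are at most $p-1$. All torsion lengths of the torus knot are at most $p-1$. The K\"unneth formula over $\F[V]$ gives $N_K(p-1)=1$.

If $\#(S\cap[0,m))=k\geq1$, then $m\leq(k+1)p$, and equality is attained for $k=1$. If $\#(S'\cap[0,m))=k$, then $m\leq kp$. For $t\leq2/p$, the maximum in Proposition \ref{facts}(3) is therefore $\max\{0,2pt-2\}$ for $S$ and $0$ for $S'$. The two genera differ by $p$, so $\Up_K(t)=-pt+\max\{0,2pt-2\}$, as claimed.

\textbf{Step 2.} \emph{Rescaling.} Put $\varepsilon=c/p\leq1/100$ and $f(x)=\Up_{K_n}(x/(w^np))$. By \eqref{itU} and Step 1,
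\begin{equation}\label{close}
\bigl|f(x)-(|x-1|-1)\bigr|\leq\varepsilon x\qquad(0\leq x\leq2).
\end{equation}
By \eqref{itN}, we have $N_{K_n}(L)\leq1$ for $L=w^n(p-1+c)$. Since $L+1\leq(1+\varepsilon)w^np$, Lemma \ref{lines} shows that the graph of $f$ over $[0,2/(1+\varepsilon)]$ lies in two lines. Two distinct lines meet at most once, so $f$ has at most one singularity in $(0,7/4]$.

\textbf{Step 3.} \emph{The singularity.} Near zero, $f(x)=-ax$ with $|a-1|\leq\varepsilon$. This formula contradicts \eqref{close} at $x=5/4$. So there is a singularity $x_*<5/4$, and $f(x)=I+bx$ on $[x_*,7/4]$, where $I$ is an even integer. Now
\[
I=\tfrac72f(\tfrac54)-\tfrac52f(\tfrac74),
\]
so \eqref{close} gives $|I+2|\leq35\varepsilon/4<1$. Hence $I=-2$, and the first singularity of $K_n$ is simple. Applying \eqref{close} at $x=3/2$ gives $|b-1|\leq\varepsilon$. Thus $1/x_*=(a+b)/2$ lies in $[1-\varepsilon,1+\varepsilon]$, which is the required bound for $t=x_*/(w^np)$.
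\end{proof}

The same proof applies when $w=1$ and $n=1$, with Lemma \ref{satellite} in place of \eqref{itN} and \eqref{itU}. So for \emph{every} pattern of nonzero winding number, the satellites of a suitable sequence of the topologically slice knots $Q_p$ form a basis of a summand.

\begin{proof}[Proof of Theorem \ref{precise}(2)]
The cable $(T_{2,3})_{2,3}$ is an L-space knot \cite{Hed} with the Alexander polynomial of $T_{3,4}$. By Proposition \ref{facts}(4), we may therefore replace $Q$ by $T_{3,4}$.

Performing the crossing changes in the pattern one at a time gives unoriented knots $Z_0,Z_1,\ldots$ such that $Z_{un}=P^n(T_{3,4})$ and consecutive terms differ by one crossing change. Each step changes $\tau$ by at most one, so sharpness forces $\tau(Z_j)=j+3$. In particular the changed crossing is positive in $Z_{j+1}$, and $\Up_{Z_{j+1}}\leq\Up_{Z_j}$. Since $V_0(T_{3,4})=1$, inequality \eqref{bounded} gives $\Up_{Z_{un}}\geq-2$ for all $n$. By monotonicity, $\Up_{Z_j}\geq-2$ for all $j$.

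The torsion lengths of $Z_0$ are $2$ and $1$, so Lemma \ref{satellite} gives
\[
N_{Z_j}(j+2)=0,\qquad N_{Z_j}(j+1)\leq1.
\]
Put $t_j=2/(j+3)$. By Lemma \ref{lines}, $\Up_{Z_j}(t)=-(j+3)t$ on $[0,t_j]$, and so $\Up_{Z_j}(t_j)=-2$. To the right of $t_j$ this line is below $-2$. Hence Lemma \ref{lines} also shows that $\Up_{Z_j}$ is linear on $[t_j,t_{j-1}]$. For $j\geq1$,
\[
-2\leq\Up_{Z_j}(t_{j-1})\leq\Up_{Z_{j-1}}(t_{j-1})=-2.
\]
So $\Up_{Z_j}=-2$ on $[t_j,t_{j-1}]$, and $Z_j$ has a simple first singularity at $t_j$. For $j=0$ the same conclusion follows from Proposition \ref{facts}(3).
\end{proof}

\subsection{Proofs of Lemmas \ref{lines} and \ref{satellite}}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{lines}]
Take a basis as in \eqref{basis}. Call an index $i$ \emph{short} if $\ell_i\leq L$, and \emph{long} otherwise. Let $\mathcal B$ consist of $x_0$ and, for each long $j$, whichever of $y_j,z_j$ has even Maslov grading. Then $|\mathcal B|=N_K(L)+1$. By continuity, it is enough to show that for each $0<t<2/(L+1)$ there is $x\in\mathcal B$ with $\Up_K(t)=M(x)-tA(x)$.

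For short $i$ we have $\ell_it<2-t$. So in $C_t(K)$ the element
\[
z_i'=v^{-\ell_it}\,\partial y_i
\]
is defined and differs from $z_i$ by a multiple of a positive power of $v$. It is a homogeneous cycle, and its homology class is torsion. Replacing $z_i$ by $z_i'$ for all short $i$ gives a new basis, because the change of basis is unitriangular when the generators are ordered by degree.

The parity of $M$ gives $C_t(K)$ a $\Z/2$-grading. Its homology has rank one and Euler characteristic one, so the odd part is torsion. Choose an even homogeneous cycle $\xi$ of degree $\Up_K(t)$ whose class is non-torsion. After subtracting multiples of the $z_i'$, we may write
\[
\xi=\xi_0+\sum_{i\text{ short}}a_iy_i,
\]
where $\xi_0$ is in the span of $\mathcal B$.

Let $\delta$ be the least of $2-t$ and the numbers $\ell_jt$ for long $j$. By \eqref{basis}, $\partial\xi_0$ is divisible by $v^\delta$. Since $\partial\xi=0$, so is $\sum a_iv^{\ell_it}z_i'$. But $\delta>\ell_it$ for every short $i$, so each $a_i$ is divisible by a positive power of $v$. On the other hand, $\xi$ is not divisible by a positive power of $v$, since its degree is maximal. Hence some $x\in\mathcal B$ has coefficient $1$ in $\xi$, and the degree of $\xi$ is $M(x)-tA(x)$.
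\end{proof}

\begin{proof}[Proof of Lemma \ref{satellite}]
\textbf{Step 1.} \emph{Crossing changes.} We may assume that $L$ is an integer. Let $T$ and $T'$ be the torsion submodules of $HFK^-(K)$ and $HFK^-(K')$. Then $N_K(L)$ is the least number of generators of $V^LT$. The maps of Proposition \ref{facts}(1) show that $V^{L+1}T$ is a quotient of a submodule of $V^LT'$. Since $\F[V]$ is a principal ideal domain, $N_K(L+1)\leq N_{K'}(L)$.

\textbf{Step 2.} \emph{For $w\geq2$, we have $N_{K_{w,1}}(wL+w)\leq N_K(L)$.} We use the immersed curve $\gamma_K$ of Hanselman-Rasmussen-Watson, lifted to a plane with vertical columns of punctures. Similar arguments appear in \cite{HW,HKP}. Call the segments between consecutive punctures of a column \emph{edges}, and homotope $\gamma_K$ to remove all bigons with edges. A \emph{left arc} is a subarc with both ends on one column and interior in the open strip immediately to the left of that column. Its \emph{length} is the number of punctures between its ends. The lengths of the left arcs on a fixed column, repeated according to the dimensions of the local systems, are the torsion lengths of $K$; see \cite[Section 4]{HRW} and \cite{HKP}.

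By \cite[Theorem 1]{HW}, the curve $\gamma_{K_{w,1}}$ is the image of $\gamma_K$ under a diffeomorphism which merges each block of $w$ consecutive columns into one column. The punctures from any one old column occupy every $w$-th position of the new column. Fix a new column $\Lambda$, and let $\Sigma$ be the strip to its left. The edges of the leftmost old column of its block become arcs $e_j$ in $\Sigma$, each joining two punctures of $\Lambda$ at distance $w$ and cutting off a disk $B_j$ from $\Sigma$. In the same way, the edges of the preceding old column cut off disks along the other side of $\Sigma$. What remains of $\Sigma$ is the image $\Sigma'$ of an old strip.

These arcs and the new edges have disjoint interiors, so we may remove all bigons with them simultaneously. Bigons with the other old edges can be removed without affecting the part of the curve in $\Sigma'$. A strand which enters one of the cut-off disks from $\Sigma'$ must now leave it through a new edge. Therefore a left arc on $\Lambda$ of length $\ell>w$ starts in some $B_j$, runs through $\Sigma'$, and ends in some $B_{j'}$, with
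\[
|j-j'|\geq\lfloor\ell/w\rfloor.
\]
Its middle part is the image of a left arc of $\gamma_K$ of length $|j-j'|$, carrying the same local system. Distinct left arcs on $\Lambda$ give distinct left arcs on a single old column. If $\ell>wL+w$, then $\lfloor\ell/w\rfloor>L$. This proves the inequality.

\textbf{Step 3.} \emph{General patterns.} Up to orientation, $P$ is homotopic in the solid torus to the $(w,1)$-cable pattern, which is the core if $w=1$. So $P(K)$ and $K_{w,1}$ differ by a number $u$ of crossing changes that does not depend on $K$. Put $c=u+w$. Then (1) follows from Steps 1 and 2, and (2) follows from Proposition \ref{facts}(1) and (2).
\end{proof}

\section{Proof of Theorem \ref{general} for nonzero winding number}\label{S:general}

\begin{proof}[Proof of Theorem \ref{general}(1)]
For each large $n$ we find a homomorphism which is nonzero on $K_n$ and vanishes on $K_0,\ldots,K_{n-1}$. On $[0,2w^n]$ put
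\[
G_n(s)=\Up_{K_n}(s/w^n)+\tau(K_n)\,s/w^n,
\]
and let $I_n(s)=I_{K_n}(s/w^n)\in2\Z$. This is the intercept of $G_n$ immediately to the right of $s$.

\textbf{Step 1.} \emph{The limit.} Dividing \eqref{itU} by $s$ and letting $s\to0$ gives $|\tau(K_n)/w^n-\tau(K_m)/w^m|\leq c/w^m$. Hence $|G_n(s)-G_m(s)|\leq2cs/w^m$ for $n\geq m$ and $s\leq2w^m$. So the $G_n$ converge uniformly on compact sets to a continuous function $G$ on $[0,\infty)$. Choose $m$ with $|\tau(K_m)|>2c$. Since $G_m(2w^m)=2\tau(K_m)$, we get $G(2w^m)\neq0$.

Choose $L_0$ with $N_K(L_0)=0$ and put $s_0=2/(L_0+c+1)$. By \eqref{itN} and Lemma \ref{lines}, every $G_n$ vanishes on $[0,s_0]$. Let $[0,s_*]$ be the largest initial interval on which $G$ vanishes, so that $s_0\leq s_*<\infty$. Fix $s_1\in(s_*,ws_*)$ with $G(s_1)\neq0$.

\textbf{Step 2.} \emph{The measure of $E_n=\{s\in(0,s_*)\mid I_n(s)\neq0\}$ tends to zero.} Choose $m$ with $(c+1)s_*\leq2w^m$. For $n\geq m$, inequality \eqref{itN} gives $N_{K_n}(cw^{n-m})\leq N_{K_m}(0)$. By Lemma \ref{lines}, the graph of $G_n$ over $[0,s_*]$ lies in $N_{K_m}(0)+1$ lines. So its number of linear pieces is bounded independently of $n$. On a piece $[\alpha,\beta]$ with intercept $I\neq0$,
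\[
2(\beta-\alpha)\leq|I|(\beta-\alpha)=|\beta G_n(\alpha)-\alpha G_n(\beta)|\leq2s_*\max_{[0,s_*]}|G_n|.
\]
The right side tends to zero, which proves the claim.

\textbf{Step 3.} \emph{For large $n$, the measure of $E_n'=\{s\in(s_0,s_1)\mid I_n(s)\neq0\}$ is bounded away from zero.} The genus $g(P(J))$ is at most $wg(J)$ plus a constant depending on $P$. So $g(K_n)/w^n$ is bounded. The slopes of the $G_n$ are therefore uniformly bounded, and so are the intercepts $I_n$ on $(s_0,s_1)$. The claim now follows from
\[
\int_{s_0}^{s_1}\frac{I_n(s)}{s^2}\,ds=-\frac{G_n(s_1)}{s_1}\longrightarrow-\frac{G(s_1)}{s_1}\neq0.
\]

\textbf{Step 4.} \emph{The homomorphism.} Fix $k_0$ with $s_1/w^{k_0}<s_0$. By Steps 2 and 3, for all large $n$ there is a point
\[
s\in E_n'\setminus\bigcup_{k=1}^{k_0}w^kE_{n-k}.
\]
The homomorphism $J\mapsto I_J(s/w^n)$ is nonzero on $K_n$. For $1\leq k\leq n$, its value on $K_{n-k}$ is $I_{n-k}(s/w^k)$. If $k\leq k_0$, this vanishes because $s/w^k<s_*$ and $s/w^k\notin E_{n-k}$. If $k>k_0$, it vanishes because $s/w^k<s_0$.
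\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
If the $K_n$ generate a subgroup of finite rank, then the functions $\Up_{K_n}$ are rational linear combinations of finitely many of them. They are then all linear on a common interval $[0,t_0]$. By \eqref{bounded}, the sequence $\tau(K_n)=-\Up_{K_n}(t_0)/t_0$ is bounded, contrary to the hypothesis.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general} for winding number zero}\label{S:zero}

Regard a pattern $P$ as the knot $P(O)$ in the complement of an unknot $\eta$, its \emph{axis}. Call $P$ \emph{admissible} if $P(O)$ bounds a smooth disk in $B^4$ in whose complement $\eta$ is null-homotopic. Every winding-number-zero pattern with $P(O)$ trivial is admissible, and the mirror image of an admissible pattern is admissible. We prove the following stronger theorem, in which the pattern may change at each step.

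\begin{thm}\label{zero}
Let $P_1,P_2,\ldots$ be admissible patterns, and let $K_0$ be a knot that can be made slice by switching positive crossings. Put $K_n=P_n(K_{n-1})$. Then those $K_n$ with $\tilde s(K_n)>0$ are linearly independent in $\C$.
\end{thm}

This contains Theorem \ref{general}(3). It also gives Theorem \ref{main}(3), since switching a positive crossing in the clasp unknots $D$, and $\tilde s(P^n(D))>0$ for all $n$ by Section \ref{S:leg}.

\subsection{Proof of Theorem \ref{zero} modulo a lemma}
For a knot $K$ define
\[
\rho_N(K)=r_0\bigl(S^3_{1/N}(K)\bigr),\qquad\rho(K)=\inf_{N\geq1}\rho_N(K)\in[0,\infty].
\]
These are concordance invariants, because concordant knots have homology cobordant surgeries. They do not depend on the orientation of $K$.

\begin{lem}\label{rho}\leavevmode
\begin{itemize}
\item[(1)] $\rho(K\#J)\geq\min\{\rho(K),\rho(J)\}$.
\item[(2)] If $K$ can be made slice by switching positive crossings, then $\rho(-K)=\infty$.
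\item[(3)] If $P$ is admissible, then $\rho(P(K))\geq\rho(K)$. The inequality is strict if $\rho(K)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{zero}]
By part (2) of Lemma \ref{rho}, and part (3) applied to the mirror patterns, $\rho(-K_n)=\infty$ for all $n$. Suppose there is a nontrivial relation $\sum c_nK_n=0$ among the $K_n$ with $\tilde s(K_n)>0$. Let $m$ be the least index with $c_m\neq0$. We may assume $c_m>0$. By Theorems \ref{stilde} and \ref{r0}(3), $\rho(K_m)<\infty$. So Lemma \ref{rho}(3) gives $\rho(K_n)>\rho(K_m)$ for all $n>m$. The equation
\[
K_m=(c_m-1)(-K_m)-\sum_{n>m}c_nK_n
\]
expresses $K_m$ as a finite sum of knots on each of which $\rho$ exceeds $\rho(K_m)$. This contradicts Lemma \ref{rho}(1), or $\rho(O)=\infty$ if the sum is empty.
\end{proof}

\subsection{Proof of Lemma \ref{rho}}
We use two constructions. All blow-ups are connected sums with $\overline{\mathbb{CP}}{}^2$.

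\emph{Filling a surgery.} Let $X$ be a blow-up of $B^4$, and let $E\subset X$ be a null-homologous disk with boundary a knot $J$. The exterior $X_E$ has boundary $S^3_0(J)$, and $H_1(X_E)\cong\Z$ is generated by a meridian. Attach a $2$-handle to $X_E$ along a meridian of $J$ with framing $-N$, and call the result $X_N$. A slam-dunk shows that $\partial X_N=S^3_{1/N}(J)$. We have $H_1(X_N)=0$, and the inclusions give isometries $H_2(X_N)\cong H_2(X_E)\cong H_2(X)$. So $X_N$ is negative definite.

\emph{Inserting companions.} Let $\eta_1,\ldots,\eta_k$ be a framed link in a homology sphere $Y$. For knots $J_1,\ldots,J_k$, form $Y(J_1,\ldots,J_k)$ by replacing a neighborhood of each $\eta_i$ by the exterior of $J_i$. The meridian of $J_i$ is glued to the framed longitude of $\eta_i$, and the Seifert longitude of $J_i$ is glued to the meridian of $\eta_i$.

\begin{lem}\label{cobordism}
Suppose $Y=\partial X$, where $X$ is negative definite and $H_1(X)=0$. Suppose the $\eta_i$ bound disjoint smooth disks $\Delta_i\subset X$ whose self-intersections, relative to the given framings, are $-n_i<0$. Then for all knots $J_1,\ldots,J_k$,
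\[
S^3_{1/n_1}(J_1)\#\cdots\#S^3_{1/n_k}(J_k)\to Y(J_1,\ldots,J_k).
\]
\end{lem}
\begin{proof}
Remove from the interior of $X$ a ball which meets the $\Delta_i$ in a trivial system of $k$ disks, one in each $\Delta_i$. This gives a cobordism $W$ from $S^3$ to $Y$ containing disjoint annuli from an unlink $O_1\cup\cdots\cup O_k$ to the $\eta_i$. Extend the framing of $\eta_i$ over its annulus. By the hypothesis on self-intersections, it restricts to the framing $-n_i$ on $O_i$.

Using these framings, replace a neighborhood of the $i$-th annulus by the product of an interval with the exterior of $J_i$. A knot exterior admits a homology equivalence to a solid torus which is a homeomorphism on the boundary. So the new cobordism has the same homology and intersection form as $W$. Its upper boundary is $Y(J_1,\ldots,J_k)$. At the lower boundary the gluing is
\[
\mu_{J_i}=\lambda_{O_i}-n_i\mu_{O_i},\qquad\lambda_{J_i}=\mu_{O_i}.
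\]
The curve $\lambda_{O_i}$, which bounds a disk in the exterior of the unlink, is thus $\mu_{J_i}+n_i\lambda_{J_i}$. So the lower boundary is the stated connected sum.
\end{proof}

If the $\eta_i$ are null-homotopic in $X$, the hypothesis on disks holds in a blow-up of $X$. Indeed, choose generic immersed disks and blow up all their double points. Then blow up further points on each disk. Each of these lowers its self-intersection by one.

\begin{proof}[Proof of Lemma \ref{rho}]
(1) Fix $N$. Let $Y=S^3_{1/N}(O)\cong\partial B^4$, and let $\eta_1,\eta_2$ be parallel meridians of $O$, with the zero framings they have before the surgery. Then $Y(K,J)=S^3_{1/N}(K\#J)$. By Lemma \ref{cobordism} and Theorem \ref{r0}, there are $n_1,n_2\geq1$ with
\[
\rho_N(K\#J)\geq\min\{\rho_{n_1}(K),\rho_{n_2}(J)\}\geq\min\{\rho(K),\rho(J)\}.
\]
Now take the infimum over $N$.

(2) The knot $-K$ bounds a null-homologous disk in a blow-up $X$ of $B^4$ \cite{CL}. Removing a ball from $X_N$ gives $S^3\to S^3_{1/N}(-K)$. Hence $\rho_N(-K)=\infty$ for every $N$.

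(3) Let $E$ be a slice disk for $P(O)$ in whose exterior the axis $\eta$ is null-homotopic. After blowing up $B^4$ at points away from $E$, we obtain a disk $\Delta\subset X_E$ with boundary $\eta$ and self-intersection $-n<0$ relative to the zero framing. The disk $E$ is still null-homologous. The same disk $\Delta$ lies in $X_N$ for every $N$, and inserting $K$ along $\eta\subset\partial X_N$ produces $S^3_{1/N}(P(K))$. Lemma \ref{cobordism} therefore gives $S^3_{1/n}(K)\to S^3_{1/N}(P(K))$, with $n$ independent of $N$. Hence
\[
\rho(P(K))\geq\rho_n(K)\geq\rho(K).
\]

It remains to show that $\rho_n(K)>\rho(K)$ when $\rho(K)<\infty$. This is clear if $\rho_n(K)=\infty$. Otherwise we argue as in the proof of \cite[Theorem 1.8]{NST}. Attach a $2$-handle to $S^3_{1/(n+1)}(K)\times[0,1]$ along the Seifert longitude $\lambda$ of $K$, with framing $-1$. This is a negative definite cobordism to $S^3_{1/n}(K)$. Its fundamental group is the knot group modulo $\mu\lambda^{n+1}$ and $\lambda$, which is trivial. By Theorem \ref{r0}(1), $\rho(K)\leq\rho_{n+1}(K)<\rho_n(K)$.
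\end{proof}

\end{document}
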